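\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\trivial}{\underline{\H}^2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Dressing and Darboux transforms]{Dressing and Darboux transforms of constrained Willmore surfaces}
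\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parallel sections of the associated family of a constrained Willmore surface in the 4--sphere define two transformations, the $\mu$--Darboux transformation and dressing. Leschke showed that certain simple factor dressings of a CMC surface are 2--step Darboux transforms, and left the general relationship open. We prove that two constrained Willmore surfaces are related by a rational dressing if and only if they are joined by a chain of $\mu$--Darboux transforms with equally many forward and backward steps. Four steps suffice for every simple factor dressing, and this bound is optimal. For surfaces whose associated family has no rational symmetries we determine which chains end in a dressing and the length of the shortest balanced one. In particular, forward steps alone do not suffice in general.
\end{abstract}

\maketitle

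\section{Introduction}

The Willmore energy measures how much a surface bends, and it serves as a model for thin elastic objects such as cell membranes. Its critical points among immersions of a given conformal type are the \emph{constrained Willmore surfaces} \cite{bpp}. This M\"obius invariant class contains the Willmore surfaces and the surfaces of constant mean curvature (CMC) in 3--dimensional space forms.

Our point of view is that of integrable systems. A constrained Willmore surface $f\colon M\to S^4=\HP^1$ with conformal Gauss map $S$ has an associated family $d^S_\lambda$, $\lambda\in\C_*$, of flat connections on the trivial $\C^4$--bundle \cite{schwarzian, bohle}. Its parallel sections give new constrained Willmore surfaces in two ways. A single $d^S_\mu$--parallel section spans a quaternionic line bundle, a \emph{$\mu$--Darboux transform} of $f$ \cite{bohle}. These are special cases of the Darboux transforms which describe the spectral curve of a conformal torus \cite{blpp}. On the other hand, a $d^S_\mu$--parallel bundle $W$ of complex rank 2 defines a \emph{simple factor dressing} $r^S_{W,\mu}(f)$. This transformation is due to Burstall and Quintino \cite{bq}, following Terng and Uhlenbeck \cite{tu}; see also \cite{coimbra, harmonic}.

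The two constructions have been compared for CMC surfaces in \cite{bdlq} and for minimal surfaces in \cite{lm}. The closest result is the main theorem of Leschke's paper \cite{links}, which relates the three integrable systems of a CMC surface in $\R^3$. Its statement on dressing concerns bundles $W$ spanned by a constant section and a section which comes from the harmonic Gauss map. For these, $r^S_{W,\mu}(f)$ is, up to translation, a 2--step Darboux transform of $f$: one passes to the parallel CMC surface with parameter $-1$, and from there to the dressing with parameter $\mu$. Whether there is any such link for a general constrained Willmore surface is left open in \cite[Section 5]{links}. For Willmore surfaces, Leschke had suggested earlier \cite[Section 4]{harmonic} that the dressing should be a two--fold Darboux transform of the backward B\"acklund transform.

We settle the question for all constrained Willmore surfaces, all bundles $W$ and all rational dressing matrices. The $\mu$--Darboux transformation is not symmetric, so we distinguish forward steps from their inverses, the backward steps. In Section \ref{sec:dressing} we confirm the expectation of \cite{harmonic} and deduce that \emph{every simple factor dressing is a 4--step Darboux transform}. Two of the steps have parameter $-1$ and two have parameter $\mu$, and all surfaces in between are explicit. In Section \ref{sec:chains} we show that \emph{the dressings of $f$ are exactly the surfaces reached by equally many forward and backward steps}.

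We then show that these results cannot be improved in general. Suppose that the associated family has no parallel sections, and no parallel endomorphisms other than scalars, which are rational in $\lambda$. We construct such surfaces in $S^3$. For them a simple factor dressing with $\mu\notin S^1$ cannot be reached in fewer than four steps, and the shortest balanced chain to a dressing of degree $n$ has exactly $2n$ steps. Moreover, unless $f$ is a Willmore surface with a dual, no iteration of forward steps ever gives a dressing. In Section \ref{sec:special} we discuss two classes where more is true. For Willmore surfaces with a non--constant dual four forward steps suffice. For CMC surfaces, and $W$ containing a constant section, half of our chain collapses to a translation, which gives back the result of \cite{links}.

Our lower bounds concern $\mu$--Darboux transforms, not the larger class of all Darboux transforms of \cite{blpp}. The statements in \cite{links} on the isothermic family have no counterpart here, since $f$ need not be isothermic. Two of our tools are familiar from soliton theory: composing an elementary Darboux transformation with an inverse one, see \cite{cieslinski}, and removing the singularities of a rational loop one at a time \cite{uhlenbeck, goertsches}.

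\section{Preliminaries}

We use the quaternionic surface theory of \cite{coimbra, bohle}. The Riemann surface $M$ is simply connected; otherwise one passes to its universal cover. All definitions also apply over open subsets of $M$. M\"obius transformations are those given by $\Gl(2,\H)$.

\subsection{Constrained Willmore surfaces}

A conformal immersion $f\colon M\to\HP^1$ is identified with a line bundle $L\subset\trivial=M\times\H^2$, with derivative $\delta\in\Omega^1(\Hom(L,\trivial/L))$. Its conformal Gauss map is the unique complex structure $S$ with $SL=L$, $*\delta=S\delta=\delta S$ and $Q|_L=0$, where
\[
A=\tfrac14(SdS+*dS),\qquad Q=\tfrac14(SdS-*dS).
\]
One has $\im A\subset L$. The surface is \emph{constrained Willmore} if $\omega=2{*A}+\eta$ is closed for some \emph{multiplier} $\eta\in\Omega^1(\Hom(\trivial/L,L))$, which we regard as part of the data. With $\sigma=\omega+dS=2{*Q}+\eta$ we then have
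\begin{equation}\label{eq:cw}
S^2=-1,\quad SL=L,\quad *\delta=S\delta=\delta S,\quad d\omega=0,\quad \im\omega\subset L\subset\ker\sigma .
\end{equation}

Conversely, let $L$ be immersed and let $(L,S,\omega)$ satisfy \eqref{eq:cw} with $\sigma=\omega+dS$. Closedness gives $\delta\wedge\omega=0=\sigma\wedge\delta$, that is,
\[
*\omega=S\omega,\qquad *\sigma=\sigma S.
\]
Since $dS=-\omega$ on $L$ we obtain $Q|_L=0$. Thus $S$ is the conformal Gauss map, and $f$ is constrained Willmore with multiplier $\eta=\omega-2{*A}=\sigma-2{*Q}$.

It also follows that $*\eta=S\eta=\eta S$ and $\{S,\omega\}:=S\omega+\omega S=2{*\eta}$. For $X\in TM$ let $q(X)$ be the real trace of the endomorphism $\{S,\omega_X\}\delta_X$ of $L$. As $\eta\delta$ is a complex quadratic differential, \emph{the multiplier is determined by $f$ and $q$}.

Let $\dagger$ denote the adjoint for the standard Hermitian product on $\H^2$. Then $(L^\perp,S^\dagger,-\sigma^\dagger)$ satisfies \eqref{eq:cw} as well. We call it the \emph{antipodal surface} $f^\perp$; it has $\omega^\perp=-\sigma^\dagger$ and $\sigma^\perp=-\omega^\dagger$.

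We call $f$ \emph{S--Willmore} if $\eta=0$ and $\omega_X\sigma_Y=0$ for all $X,Y$, that is, $AQ=0$. These are the Willmore surfaces with a dual, and they include all Willmore surfaces in $S^3$ \cite{bryant, ejiri, coimbra}. If $\omega$ and $\sigma$ both vanish identically then $f$ is a round sphere with zero multiplier. \emph{We exclude this case throughout.}

\subsection{The associated family of flat connections}

Right multiplication by $i$ identifies $\H^2$ with $\C^4$, and all determinants are taken on $\C^4$. With $2{*\hat A}=\omega$, the connections
\[
d^S_\lambda=d+(\lambda-1)\hat A^{(1,0)}+(\lambda\inv-1)\hat A^{(0,1)},\qquad\lambda\in\C_*,
\]
are flat \cite[Section 2]{bohle}. We use the parameter $x=i\frac{1+\lambda}{1-\lambda}$, and write $b$ for its value at $\lambda=\mu\ne1$. The points $\lambda=1,-1,0,\infty$ become $x=\infty,0,i,-i$, and the unit circle becomes the real line. Comparing both sides on the eigenspaces of $S$ shows that $d^S_\lambda$ equals
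\[
d_x=d-(S+x)\inv\omega .
\]
Here $x$ acts by right multiplication, so it commutes with all quaternionic matrices, and identities which are rational in $x$ need only be checked for real $x$. Gauging by $S+x$ gives
\[
\tilde d_x=(S+x)\cdot d_x=d-\sigma(S+x)\inv .
\]
A section $\varphi$ is $d_b$--parallel, $b\in\C\setminus\{\pm i\}$, if and only if $Sd\varphi+d\varphi\, b=\omega\varphi$. In this case $d\varphi$ takes values in $L$, $*d\varphi=Sd\varphi$, and
\begin{equation}\label{eq:tilde}
\tilde\varphi:=S\varphi+\varphi b\qquad\text{satisfies}\qquad d\tilde\varphi=\sigma\varphi .
\end{equation}

Let $U=\ker(S+i)$ and $E=L\cap U$, and let $\pi_U,\pi_{Uj}$ be the projections of $\underline\C^4=U\oplus Uj$. The residues of $d_x$ and $\tilde d_x$ at $x=i$ are the $(0,1)$--forms $-\pi_U\omega$ and $-\sigma\pi_U$. They have rank at most one, and the same zeros as $\omega$ and $\sigma$ respectively. By flatness $\sigma\pi_U$ is parallel for the $(1,0)$--part of $\tilde d_x$ at $x=i$, that is, it is antiholomorphic. Hence, if $\sigma\not\equiv0$, its zeros are isolated and $\im\sigma$ extends to a smooth quaternionic line bundle $K$. This is the \emph{backward B\"acklund transform} of $f$ \cite{coimbra, sequences, bohle}.

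\subsection{The $\mu$--Darboux transformation}

\begin{definition}[\cite{bohle}]
Let $\varphi$ be $d_b$--parallel. If $\varphi$ is nowhere in $L$ and $d\varphi$ has no zeros, the immersion $\hat f$ given by $\hat L=\varphi\H$ is a \emph{$\mu$--Darboux transform} of $f$. We write $f\xrightarrow{b}\hat f$.
\end{definition}

A non--zero parallel section cannot lie in $L$ on an open set, since this would give $\delta\varphi=0$. So if $\varphi$ is constant on no open set, it gives a $\mu$--Darboux transform on a dense open set.

Both $Sd\varphi$ and $\omega$ take values in $L$ and have the type of $d\varphi$. Therefore we can define a function $J\colon M\to\H$ and row vectors $\kappa,\theta$ by
\[
Sd\varphi=d\varphi\,J,\qquad \omega=d\varphi\,\kappa,\qquad \theta|_L=0,\qquad\theta\varphi=1 .
\]
Then $J^2=-1$, $\kappa\varphi=J+b$ and $\sigma=d\tilde\varphi\,\theta$. Bohle proved that $\hat f$ is constrained Willmore \cite{thesis, bohle}. We include a proof because we need the formulae.

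\begin{prop}\label{prop:darboux}
Let $f\xrightarrow{b}\hat f$.
\begin{enumerate}
\item The surface $\hat f$ is constrained Willmore with $\hat q=q$ and
\[
\hat S=S+\varphi\kappa-\tilde\varphi\theta,\qquad\hat\omega=-\varphi\,d\kappa,\qquad\hat\sigma=-\tilde\varphi\,d\theta .
\]
It is S--Willmore if and only if $f$ is.
\item Viewing $J$ and $b$ as quaternionic $1\times1$ matrices, we have $\hat d_x=r\cdot d_x$ with
\begin{gather}
r=1-\varphi(J+x)\inv\kappa,\qquad r\inv=1+\varphi(x-b)\inv\kappa,\label{eq:r}\\
\det r=\frac{(x-b)(x-\bar b)}{x^2+1}.\label{eq:det}
\end{gather}
\item $\hat f^\perp\xrightarrow{b}f^\perp$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\{S,\omega\}=d\varphi(J\kappa+\kappa S)$ vanishes on $L$, we have $J\kappa+\kappa S=c\theta$ for a function $c$, and $\kappa\tilde\varphi=c+1+b^2$. Now $\hat S\varphi=\varphi J$ and $\hat S\psi=S\psi+\varphi\kappa\psi$ for $\psi\in L$. This shows $\hat S^2=-1$ and, as $\hat\delta\varphi=d\varphi$, also $*\hat\delta=\hat S\hat\delta=\hat\delta\hat S$. The form $\hat\omega=\omega-d(\varphi\kappa)$ is closed, and
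\[
\hat\omega+d\hat S=\sigma-d(\tilde\varphi\theta)=-\tilde\varphi\,d\theta .
\]
This vanishes on $\hat L$ because $d\theta\,\varphi=-\theta d\varphi=0$. Hence \eqref{eq:cw} holds.

From the definition of $\hat S$ we get $\theta\hat S=\kappa-b\theta$ and $\kappa\hat S=b\kappa-(1+b^2)\theta$. Differentiating, with $d\hat S=\varphi\,d\kappa-\tilde\varphi\,d\theta$, gives
\begin{equation}\label{eq:aux}
d\theta\,\hat S+b\,d\theta=-\theta\hat\sigma,\qquad d\kappa\,\hat S+Jd\kappa=c\,d\theta .
\end{equation}
Thus $\{\hat S,\hat\omega\}\hat\delta\varphi=-\varphi\,c\,d\theta\,d\varphi$, whereas $\{S,\omega\}\delta=-d\varphi\,c\,d\theta|_L$. Taking real traces we obtain $\hat q=q$. If $q=0$ then $c=0$, so $\kappa\tilde\varphi$ is constant. Then $\omega\sigma=d\varphi(\kappa\,d\tilde\varphi)\theta$ vanishes if and only if $\hat\omega\hat\sigma=\varphi(d\kappa\,\tilde\varphi)d\theta$ does.

(2) Let $\psi$ be $d_x$--parallel, $x\in\R$. Then $d\psi=d\varphi\,\chi$ with $\chi=(J+x)\inv\kappa\psi$, so $\hat\psi=r\psi=\psi-\varphi\chi$ has $d\hat\psi=-\varphi\,d\chi$. Differentiating $(J+x)\chi=\kappa\psi$ and $J+b=\kappa\varphi$ yields $(J+x)d\chi=d\kappa\,\hat\psi$. Therefore $(\hat S+x)d\hat\psi=\hat\omega\hat\psi$. The inverse and the determinant follow from $\kappa\varphi=J+b$.

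(3) The adjoint of the first equation in \eqref{eq:aux} says that $\theta^\dagger$ is parallel for $\hat f^\perp$ with parameter $\bar b$. So $\theta^\dagger j$ is parallel with parameter $b$, and it spans $L^\perp$. Since $\hat\omega^\perp=d\theta^\dagger\tilde\varphi^\dagger$, part (1) equips $L^\perp$ with the form $-\theta^\dagger d\tilde\varphi^\dagger=\omega^\perp$.
\end{proof}

Applying (3) to $f^\perp$ gives a criterion for steps in the opposite direction. If a nowhere vanishing row vector $\theta$ satisfies
\begin{equation}\label{eq:back}
d\theta\,S+b\,d\theta=-\theta\sigma,
\end{equation}
then $g=\ker\theta$ satisfies $g\xrightarrow{b}f$ wherever $g$ is immersed and different from $f$. Here $g$ carries the multiplier determined by $q$.

\begin{definition}
A \emph{chain} with $n$ steps is a sequence $f_0,\dots,f_n$ of constrained Willmore surfaces in which each step is \emph{forward}, $f_{k-1}\to f_k$, or \emph{backward}, $f_{k-1}\leftarrow f_k$. Its \emph{index} is the number of forward steps minus the number of backward steps. It is \emph{balanced} if the index is zero. The \emph{gauge of the chain} is the product of the corresponding matrices $r$ and $r\inv$ in \eqref{eq:r}.
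\end{definition}

\section{Dressing}\label{sec:dressing}

\subsection{Dressing matrices}

We call a family of sections \emph{rational} if it becomes a polynomial in $x$ with smooth coefficients after multiplication by a scalar polynomial which is independent of the point in $M$. The following is the rational case of dressing, compare \cite{tu, bq}.

\begin{definition}
A \emph{rational gauge} from $f$ to a constrained Willmore surface $\check f$ is a rational family $r$ of endomorphisms with rational inverse, quaternionic for real $x$, such that $r(\infty)=1$ and $\check d_x=r\cdot d_x$. It is a \emph{dressing matrix}, and $\check f$ is a \emph{dressing} of $f$, if moreover $r$ and $r\inv$ are holomorphic at $x=i$ and $r(i)E=\check E$.
\end{definition}

Products and inverses of dressing matrices are dressing matrices. The gauge \eqref{eq:r} is not one, since it has a pole at $x=i$. To keep track of this pole we put $\eps=x-i$ and consider modules of formal Laurent series over the ring $C^\infty(M,\C)[[\eps]]$. For such a module $\Lambda$, let $\Lambda^+$ be generated by $\Lambda$ and the $d_x$--derivatives of its elements along vector fields. Let $\Lambda^-$ consist of those elements of $\Lambda$ whose derivatives all lie in $\Lambda$. Both operations commute with rational gauges. We define
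\[
\Lambda_0=\Gamma(\underline\C^4)[[\eps]],\qquad\Lambda_1=\Lambda_0+\eps\inv\Gamma(E),\qquad\Lambda_{k+1}=\Lambda_k^+\quad(k\ge1).
\]
Then $\Lambda_0^+\subset\Lambda_1$, with equality if $\omega$ has no zeros. A rational gauge is a dressing matrix if and only if it maps the pair $(\Lambda_0,\Lambda_1)$ to $(\check\Lambda_0,\check\Lambda_1)$.

\begin{lemma}\label{lem:modules}
We have $\Lambda_2=\Lambda_0+\eps\inv\Gamma(U)=(S+x)\inv\Lambda_0$. Moreover, $\Lambda_4\subset\eps\inv\Lambda_0$ if and only if $f$ is S--Willmore.
\end{lemma}

\begin{proof}
With $\nabla=d-\frac1{2i}\pi_{Uj}\omega$ we have, for any section $\psi$,
\[
d_x(\eps\inv\psi)=-\eps^{-2}\pi_U\omega\psi+\eps\inv\nabla\psi+O(1).
\]
For $\psi\in\Gamma(U)$, differentiating $(S+i)\psi=0$ gives $2i\pi_{Uj}d\psi=\omega\psi-\sigma\psi$, that is,
\[
\pi_U\omega\psi=\pi_U\sigma\psi,\qquad 2i\pi_{Uj}\nabla\psi=-\pi_{Uj}\sigma\psi .
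\]
If $\psi\in\Gamma(E)$ both right hand sides vanish, and $\nabla\psi\equiv\delta\psi$ modulo $L$. This gives $\Lambda_2$.

Next, $\Lambda_3\subset\eps\inv\Lambda_0$ if and only if $\omega U\subset Uj$, that is, $\{S,\omega\}=0$. In this case $\Lambda_3$ is generated by $\Lambda_2$ and $\eps\inv\sigma\Gamma(U)$. So $\Lambda_4\subset\eps\inv\Lambda_0$ if and only if in addition $\pi_U\omega\sigma U=0$. As $\omega\sigma$ now commutes with $S$, this means $\omega\sigma=0$.
\end{proof}

\begin{lemma}\label{lem:dressing}
Let $r$ be a dressing matrix from $f$ to $\check f$.
\begin{enumerate}
\item The forms $\omega,\check\omega$ have the same zeros, and so do $\sigma,\check\sigma$.
\item The surface $\check f^\perp$ is a dressing of $f^\perp$.
\item If $r_p(x)=1$ for all $x$ at one point $p\in M$, then $r=1$ and $\check f=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r\Lambda_2=\check\Lambda_2$, the gauge $\tilde r=(\check S+x)r(S+x)\inv$ between the families $\tilde d_x$ of $f$ and $\check f$ is holomorphic and invertible at $i$. Thus $r(i)$ and $\tilde r(i)$ conjugate the respective residues, which proves (1).

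For real $x$ the associated connection of $f^\perp$ is the adjoint of $\tilde d_x$. Hence $r^\perp=(\tilde r^\dagger)\inv$, with $\dagger$ applied to the coefficients, is a rational gauge from $f^\perp$ to $\check f^\perp$. It is holomorphic and invertible at $\pm i$. The module $(S+x)\Lambda_1$ consists of the elements of $\Lambda_0$ with constant term in $L+Uj$, so $\tilde r(i)$ maps $L+Uj$ to $\check L+\check Uj$. Therefore $r^\perp(-i)$ matches their orthogonal complements. The complement of $L+Uj$ is $L^\perp\cap\ker(S^\dagger-i)$, which is the bundle $Ej$ of $f^\perp$. Multiplying by $j$ gives (2).

In (3), parallel transport from $p$ shows that $r$ is holomorphic in $x\in\C\setminus\{\pm i\}$ at every point of $M$. It is also holomorphic at $\pm i$ and $\infty$, so it is constant.
\end{proof}

\subsection{Simple factor dressing}

Let $\varphi_k$ be $d_{b_k}$--parallel, $k=1,2$, and assume that $\Phi=(\varphi_1,\varphi_2)$ is invertible. We put $\tilde\Phi=(\tilde\varphi_1,\tilde\varphi_2)$, $\beta=\diag(b_1,b_2)$ and
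\[
B=\Phi\beta\Phi\inv,\qquad T=S+B=\tilde\Phi\Phi\inv .
\]
On $E$ the map $T$ agrees with the invertible map $B-i$, so $TL$ is a line bundle. We denote the corresponding map by $f[\varphi_1,\varphi_2]$.

For $b_1=b_2=b$ it depends only on the complex span $W$ of $\varphi_1,\varphi_2$. It is then the \emph{simple factor dressing} $r^S_{W,\mu}(f)$ of \cite{harmonic, bq}, in the form used in \cite[Section 5.3]{links}. We will also need two different parameters, so we give the computation in that generality.

\begin{prop}\label{prop:linear}
The map $\check f=f[\varphi_1,\varphi_2]$ is immersed exactly where $\tilde\Phi$ is invertible. If this holds everywhere, then $\check f$ is constrained Willmore with $\check q=q$, and $\frac{x-B}{x-t}$ is a dressing matrix from $f$ to $\check f$ for every $t\in\R$. Moreover, the $k$--th row of $\tilde\Phi\inv$ satisfies \eqref{eq:back} for $\check f$ with parameter $b_k$.
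\end{prop}

\begin{proof}
The form $\xi=d\Phi\,\Phi\inv$ takes values in $L$, and by \eqref{eq:tilde}
\[
\omega=S\xi+\xi B,\qquad dB=[\xi,B],\qquad dT=\sigma-T\xi .
\]
So $d(T\psi)\equiv Td\psi$ modulo $\check L=TL$ for $\psi\in\Gamma(L)$. This proves the first claim, and gives $\check\delta=T\delta T\inv$ if $T$ is invertible.

Put $\check S=TST\inv$ and $\check\omega=T\xi=\sigma-dT$. This form is closed and takes values in $\check L$. The matrix $\Theta=\tilde\Phi\inv$ satisfies $\Theta\check S+\beta\Theta=\Phi\inv$. Differentiating, we get
\[
d\Theta\,\check S+\beta\,d\Theta=-\Theta(\check\omega+d\check S)=-\Theta\check\sigma .
\]
This is the last claim. Since $d\Theta=-\Theta\sigma T\inv$ vanishes on $\check L$, so does $\check\sigma$, and \eqref{eq:cw} holds. Furthermore
\[
\{\check S,\check\omega\}=T(S\xi T+\xi TS)T\inv=T\{S,\omega\}T\inv,
\]
so that $\check q=q$.

Finally let $\psi$ be $d_x$--parallel and $\check\psi=(x-B)\psi$. Then $d\psi=\xi\psi-(S+x)\inv\xi\check\psi$, and therefore
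\[
d\check\psi=\xi\check\psi-(x-B)(S+x)\inv\xi\check\psi=T(S+x)\inv\xi\check\psi=(\check S+x)\inv\check\omega\check\psi .
\]
As $i-B$ is invertible and maps $E$ to $TE=\check E$, we have a dressing matrix.
\end{proof}

This already gives the link which was predicted in \cite{harmonic}.

\begin{theorem}\label{thm:bianchi}
Let $\sigma\not\equiv0$ and let $\check f=f[\varphi_1,\varphi_2]$ be immersed. Then
\[
\tilde\varphi_1\H\xrightarrow{\,b_2\,}\check f\qquad\text{wherever}\qquad\sigma\ne0,\quad\varphi_1\notin L,\quad\tilde\varphi_1\notin K,
\]
and likewise with the indices exchanged. Where these conditions hold for both indices and $K$ is immersed, $\tilde\varphi_1\H$ and $\tilde\varphi_2\H$ are Darboux transforms of $K$ in the sense of \cite{blpp}, and $\check f$ is their common Darboux transform given by Bianchi permutability.
\end{theorem}

\begin{proof}
The line $\tilde\varphi_1\H=T\varphi_1\H$ is the kernel of the second row of $\tilde\Phi\inv$. It differs from $TL$ since $\varphi_1\notin L$. It is immersed since $d\tilde\varphi_1=\sigma\varphi_1$ is non--zero with values in $K\ne\tilde\varphi_1\H$. So the criterion \eqref{eq:back} applies.

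The condition $d\tilde\varphi_k\in\Omega^1(K)$ defines a Darboux transform of $K$. The common transform is spanned by $\tilde\varphi_2-\tilde\varphi_1\chi=T(\varphi_2-\varphi_1\chi)$, where $d\tilde\varphi_2=d\tilde\varphi_1\chi$. By \eqref{eq:tilde} the last equation says that $\varphi_2-\varphi_1\chi\in\ker\sigma=L$.
\end{proof}

To connect $\check f$ with $f$ itself we use a real parameter $t$. The connection $d_t$ is quaternionic, so its parallel line bundles are parametrised by $\HP^1$.

\begin{lemma}\label{lem:two}
Let $\sigma\not\equiv0$, let $\varphi\ne0$ be $d_b$--parallel and let $t\in\R$. For almost every $d_t$--parallel section $\psi$ the surface $f[\psi,\varphi]$ is defined and immersed on all of $M$, and away from the zeros of $\sigma$
\[
f\xleftarrow{\,t\,}\tilde\psi\H\xrightarrow{\,b\,}f[\psi,\varphi].
\]
\end{lemma}

\begin{proof}
The parallel line bundles which agree with a given smooth line bundle at some point form the image of a smooth map $M\to\HP^1$, which is a null set. Thus almost every $\psi$ avoids the four bundles
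\[
\varphi\H,\qquad(S+t)\inv\tilde\varphi\H,\qquad L,\qquad(S+t)\inv K
\]
everywhere. The first two conditions say that $(\psi,\varphi)$ and $(\tilde\psi,\tilde\varphi)$ are invertible. By the other two, Theorem \ref{thm:bianchi} gives the right arrow. Now complete $\psi$ to a basis $\psi,\psi'$ of $d_t$--parallel sections. For this pair $T=S+t$, so $f[\psi,\psi']=f$, and the same theorem gives the left arrow.
\end{proof}

\begin{theorem}\label{thm:four}
Every immersed simple factor dressing $\check f=r^S_{W,\mu}(f)$ is joined to $f$, away from a discrete subset of $M$, by a balanced chain with four steps.

More precisely, let $t\in\R$. If $\sigma\not\equiv0$, there are a $d_b$--parallel section $\varphi$ of $W$ and a $d_t$--parallel section $\psi$ such that
\begin{equation}\label{eq:chain}
f\xleftarrow{\,t\,}\tilde\psi\H\xrightarrow{\,b\,}f[\psi,\varphi]\xleftarrow{\,t\,}\tilde\varphi\H\xrightarrow{\,b\,}\check f .
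\end{equation}
If $\sigma\equiv0$, there is a chain $f\xrightarrow{b}f_1\xleftarrow{t}f_2\xrightarrow{b}f_3\xleftarrow{t}\check f$.
\end{theorem}

\begin{proof}
Let $\sigma\not\equiv0$, let $\Phi=(\varphi_1,\varphi_2)$ be a parallel basis of $W$, and put $\varphi=\varphi_1z+\varphi_2$ with $z\in\C$. Let $h_1,h_2\colon M\to\H\cup\{\infty\}$ be the affine coordinates of $\Phi\inv L$ and $\tilde\Phi\inv K$. Then $\varphi\in L$ exactly where $h_1=z$, and $\tilde\varphi\in K$ exactly where $h_2=z$. By Sard's theorem we can choose $z$ to be a regular value of the $\C$--components of $h_1$ and $h_2$ in $\H=\C\oplus j\C$. Then both exceptional sets are closed and discrete.

Choose $\psi$ as in Lemma \ref{lem:two}, which gives the first two arrows. Theorem \ref{thm:bianchi}, applied to $f[\psi,\varphi]$ and to $\check f=f[\varphi,\varphi_1]$, gives the other two. All surfaces have the same $q$, so the multipliers match.

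Now let $\sigma\equiv0$. Then $\check\sigma^\perp=-\check\omega^\dagger\not\equiv0$ by Lemma \ref{lem:dressing}. By Proposition \ref{prop:linear} the columns of $\Theta^\dagger j$ are parallel for $\check f^\perp$ with parameter $b$. The identity $\Theta\check S+\beta\Theta=\Phi\inv$ shows that their matrix $T$ is $T^\dagger$, which maps $\check L^\perp$ to $L^\perp$. So $f^\perp$ is a simple factor dressing of $\check f^\perp$. We apply the first case to it and use Proposition \ref{prop:darboux}(3).
\end{proof}

\section{Chains of Darboux transforms}\label{sec:chains}

\subsection{Balanced chains}

We first describe the effect of a chain at $x=i$.

\begin{lemma}\label{lem:index}
Pull the pairs $(\Lambda_0,\Lambda_1)$ of the surfaces in a chain back to $f=f_0$ by the gauges of the initial parts of the chain. The pair obtained from $f_l$ depends only on the index of $f_0,\dots,f_l$. For index $-k\le0$ it is $(\Lambda_k,\Lambda_{k+1})$. The same holds if dressings are inserted between the steps.
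\end{lemma}

\begin{proof}
Consider one step $f\to\hat f$. In \eqref{eq:r} the matrix $r\inv$ is holomorphic at $i$, and $r$ has a simple pole. The residue of $r$ has image $\hat E$, and it has the same kernel as the residue of $d_x=d-d\varphi(J+x)\inv\kappa$. As $\omega$ has no zeros, we get
\[
r\inv\hat\Lambda_1=\Lambda_0,\qquad r\inv\hat\Lambda_0=\Lambda_0^-,\qquad\Lambda_1=\Lambda_0^+ .
\]
So a forward step replaces a pair $(\Lambda,\Lambda')$ by $(\Lambda^-,\Lambda)$, and a backward step replaces it by $(\Lambda',\Lambda'^+)$. A dressing does not change it.

Thus the pairs at the two ends of any step determine each other, by rules which do not involve the parameter or the section. If a step returns to an index which has occurred before, then some earlier step joins the same two indices. The claim follows by induction on $l$.
\end{proof}

\begin{theorem}\label{thm:equivalence}
A constrained Willmore surface $\check f\colon M\to S^4$ is a dressing of $f$ if and only if $f$ and $\check f$ are joined by a balanced chain away from a discrete subset of $M$. In particular, every dressing preserves $q$.
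\end{theorem}

\begin{proof}
By Lemma \ref{lem:index} the gauge of a balanced chain is a dressing matrix. It and its inverse extend across the discrete set by parallel transport, and the extension is a dressing matrix by continuity.

For the converse we may assume $\sigma\not\equiv0$, by Lemma \ref{lem:dressing}(2) and Proposition \ref{prop:darboux}(3). Let $r$ be a dressing matrix from $f$ to $\check f$ and fix $p\in M$. Clearing denominators, we write $r_p=\check P\inv P$, where $P,\check P$ are monic quaternionic matrix polynomials of the same degree $m$, both invertible at $\pm i$. We will exchange the zeros of $P$ and $\check P$ for common real zeros.

Choose a zero $b$ of $\det P$, and $t\in\R$ which is not a zero of $\det P\det\check P$. Writing $P=\sum P_kx^k$, there is $u\ne0$ with $\sum P_kub^k=0$. Let $\varphi$ be the $d_b$--parallel section with $\varphi(p)=u$, choose $\psi$ as in Lemma \ref{lem:two}, and let $h=\frac{x-B}{x-t}$ be the dressing matrix from $f$ to $f[\psi,\varphi]$. Then $P_{\rm new}=Ph_p\inv$ satisfies, for real $x$,
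\[
P_{\rm new}\psi(p)=P\psi(p),\qquad P_{\rm new}u=(x-t)\sum P_ku\,(x^k-b^k)(x-b)\inv .
\]
Hence $P_{\rm new}$ is again a monic polynomial of degree $m$, and
\[
\det P_{\rm new}=\det P\,\frac{(x-t)^2}{(x-b)(x-\bar b)},\qquad\im P_{\rm new}(t)=P(t)\psi(p)\H .
\]

We do the same for $\check f$, with a zero of $\det\check P$, the same $t$, and the parallel section $\check\psi$ given by
\[
\check P(t)\check\psi(p)=P(t)\psi(p).
\]
Since $\psi\mapsto\check\psi$ is a linear isomorphism, Lemma \ref{lem:two} applies on both sides for almost every $\psi$. The two new surfaces are joined to $f$ and $\check f$ respectively by balanced chains away from the zeros of $\sigma$. These zeros do not change, by Lemma \ref{lem:dressing}(1). The new surfaces are related by the dressing matrix $\check hrh\inv$, whose value at $p$ is $\check P_{\rm new}\inv P_{\rm new}$.

We repeat this $2m$ times, always removing zeros of the original determinants. The later factors are holomorphic and invertible at the earlier values of $t$. We therefore arrive at polynomials with
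\[
\det P=\det\check P=\prod_{l=1}^{2m}(x-t_l)^2,\qquad\im P(t_l)=\im\check P(t_l)=:V_l,
\]
where the $t_l$ are distinct and $\dim_\C V_l=2$. Both polynomials map the germs of holomorphic $\C^4$--valued functions at $t_l$ into the space of germs whose value lies in $V_l$. This space has codimension 2, the order of the determinant, so both map onto it. Thus $\check P\inv P$ has no poles and equals $1$. By Lemma \ref{lem:dressing}(3) the two final surfaces coincide.
\end{proof}

For S--Willmore surfaces some unbalanced chains give dressings too.

\begin{prop}\label{prop:swillmore}
If $f$ is S--Willmore and $r$ is the gauge of a chain of index $4m$ starting at $f$, then $(1+x^{-2})^mr$ is a dressing matrix.
\end{prop}

\begin{proof}
All surfaces of the chain are S--Willmore. Reversing the chain if necessary, we may assume that the index is $-4n\le0$. Lemmas \ref{lem:modules} and \ref{lem:index} give $\Lambda_{4l+4}\subset\eps\inv\Lambda_{4l}$ for $0\le l<n$. Hence $\Lambda_{4n}\subset\eps^{-n}\Lambda_0$, that is, $\eps^nr\inv$ is holomorphic at $i$. By \eqref{eq:det} it is invertible there, so $\Lambda_{4n}=\eps^{-n}\Lambda_0$. It follows that
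\[
\Lambda_{4n+1}\subset\eps^{-n}\Lambda_1.
\]
So the value of $\eps^nr\inv$ at $i$ maps the bundle $E$ of the last surface to that of $f$.
\end{proof}

\subsection{The number of steps}

\begin{definition}
We call $f$ \emph{rigid} if, over every connected open subset of $M$, every rational $d_x$--parallel section of $\underline\C^4$ is zero and every rational $d_x$--parallel endomorphism is a scalar.
\end{definition}

Rigidity is preserved by rational gauges. For a rational gauge $r$ we count the poles away from $\pm i$ by
\[
\deg r=\frac12\sum_{x_0\ne\pm i}\dim_\C(\Oo+r_p\Oo)/\Oo,
\]
where $\Oo$ is the space of germs of holomorphic $\C^4$--valued functions at $x_0$. By parallel transport this is independent of $p$, and it is subadditive under products. The gauge \eqref{eq:r} has $\deg r=0$ and $\deg r\inv=1$. In general
\[
\deg r\inv-\deg r=\frac12\sum_{x_0\ne\pm i}\ord_{x_0}\det r_p,
\]
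which is zero for a dressing matrix. The \emph{degree} of a dressing $\check f$ is the least degree of a dressing matrix from $f$ to $\check f$.

\begin{theorem}\label{thm:sharp}
Let $f$ be rigid.
\begin{enumerate}
\item A chain starting at $f$ ends, up to M\"obius transformation, in a dressing of $f$ if and only if its index is zero, or $f$ is S--Willmore and the index is divisible by $4$.
\item Let $\check f$ be a dressing of degree $n$. A balanced chain from $f$ to a M\"obius transform of $\check f$ has at least $2n$ steps. Near every point of a dense open set there is a balanced chain from $f$ to $\check f$ with $2n$ steps.
\item No chain with fewer than four steps joins $f$ to a M\"obius transform of a simple factor dressing $r^S_{W,\mu}(f)$ with $\mu\notin S^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r$ be the gauge of a chain from $f$ to $\hat f$, let $\check r$ be a dressing matrix from $f$ to $\check f$, and suppose that $C\hat f=\check f$ with $C\in\Gl(2,\H)$. Both surfaces have the same $q$, so $C$ also matches their multipliers. Then $\check r\inv Cr$ is a rational parallel endomorphism, hence a scalar function $s(x)$. Evaluating at $\infty$ shows that $C$ is a scalar. So we may assume $C=1$, $\hat f=\check f$ and $r=s\check r$.

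(1) The conditions are sufficient by Theorem \ref{thm:equivalence} and Proposition \ref{prop:swillmore}. Conversely, \eqref{eq:det} shows that the index is $-4m$ with $m=\ord_is$. Suppose $m\ne0$. Reversing the chain if necessary, let $m>0$. We have to show that $f$ is S--Willmore, and we work over a coordinate disc.

By Lemma \ref{lem:index}, $(\Lambda_{4m},\Lambda_{4m+1})=\eps^{-m}(\Lambda_0,\Lambda_1)$, and so
\begin{equation}\label{eq:periodic}
\Lambda_{k+4m}=\eps^{-m}\Lambda_k\qquad\text{for all }k\ge0 .
\end{equation}
Up to a power of $\eps$, each pair $(\Lambda_k,\Lambda_{k+1})$ is therefore the pullback of the pair of a surface in the chain. Hence each $\Lambda_k$ is stable under the $(1,0)$--part of $d_x$, and $G_k=\Lambda_k/\Lambda_{k-1}$ is the module of sections of a complex line bundle for $k\geq1$. The $d_x$--derivative $D$ in the direction $\partial/\partial\bar z$ induces tensorial maps $G_k\to G_{k+1}$. They are onto since $\Lambda_{k+1}=\Lambda_k^+$, so they are bundle isomorphisms.

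Let $l$ be the least integer with $\eps\inv\Lambda_k\subset\Lambda_{k+l}$ for all $k\ge0$; it exists by \eqref{eq:periodic}. Multiplication by $\eps\inv$ induces bundle maps $G_k\to G_{k+l}$. By minimality one of them is non--zero at some point. As they commute with $D$, all of them are non--zero at that point. Composing $m$ of these maps, we see that $\eps^{-m}\Lambda_1=\Lambda_{4m+1}$ is contained in $\Lambda_{lm+1}$ but not in $\Lambda_{lm}$. Thus $l=4$, and
\[
\eps^{1-m}\Lambda_4\subset\Lambda_{4m}=\eps^{-m}\Lambda_0 .
\]
By Lemma \ref{lem:modules}, $f$ is S--Willmore.

(2) The gauge of a balanced chain with $2k$ steps is a dressing matrix of degree at most $k$. This gives the lower bound.

Now let $r$ be any rational gauge from $f$ to $\check f$ such that $r\inv$ has a pole at $b\ne\pm i$. The leading Laurent coefficient of $r\inv$ at $b$ intertwines $\check d_b$ and $d_b$, so its image contains a $d_b$--parallel section $\varphi\ne0$. If $\varphi$ were constant on an open set, then $\omega\varphi=0$ there and $\varphi$ would be parallel for all $x$, contradicting rigidity. So $\varphi$ gives a forward step, with gauge $r_1$, on a dense open set.

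Away from $\pm i$, the space $r_1\inv\Oo$ is obtained from $\Oo$ by adjoining the germs $\frac1{x-b}\varphi$ at $b$ and $\frac1{x-\bar b}(\varphi j)$ at $\bar b$. By the choice of $\varphi$ these germs lie in $\Oo+r\inv\Oo$. Hence $r_1\inv\Oo+r\inv\Oo=\Oo+r\inv\Oo$. So replacing $r$ by $rr_1\inv$ lowers $\deg r\inv$ by one and leaves $\deg r$ unchanged. Symmetrically, a forward step from $\check f$ lowers $\deg r$ by one.

Start with a dressing matrix of degree $n$ and make $n$ such steps from each of $f$ and $\check f$. This is possible on some disc in any given open set. The resulting gauge has no poles away from $\pm i$, and it is a dressing matrix by Lemma \ref{lem:index}. So it is the identity, and the two chains end in the same surface.

(3) By (1) such a chain is balanced, so it has at most one step in each direction. Since $b\notin\R$, \eqref{eq:det} gives $|\ord_b\det r|\le1$. On the other hand, $r$ is a scalar multiple of $x-B$, and $\det(x-B)=(x-b)^2(x-\bar b)^2$. So $\ord_b\det r\equiv2$ modulo $4$, a contradiction.
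\end{proof}

It remains to show that rigid surfaces exist. We deform a solution of a Toda type equation.

\begin{theorem}\label{thm:existence}
There are rigid constrained Willmore immersions of a disc into $S^3$ which are S--Willmore, and others whose multiplier has no zeros.
\end{theorem}

\begin{proof}
For $\tau\in\R$ consider complex valued functions $w,v$ of $z$ which satisfy
\begin{equation}\label{eq:toda}
w_{z\bar z}=|a|^2+va^{-2},\qquad v_z=\tau|a|^2(\bar w-w)_{\bar z},\qquad\text{where }a=e^{-w}.
\end{equation}
On the real axis we prescribe $v=z$, and that $w$ and its normal derivative vanish. By the Cauchy--Kovalevskaya theorem there is a solution which is real analytic in $(z,\tau)$, for $z$ in a disc $M$ about $0$ and $\tau$ in an interval about $0$. For $\tau=0$ we have $v=\bar z$. Put
\[
\Omega=\begin{pmatrix}w_{\bar z}d\bar z+a\,dz\,j&v\,d\bar z+\tau a(a-\bar a)dz\\ a^{-2}dz&-w_{\bar z}d\bar z+\bar a\,d\bar z\,j\end{pmatrix}.
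\]
In $d\Omega+\Omega\wedge\Omega$ the lower left entry and the $j$--parts of all entries vanish identically. The complex parts of the diagonal entries vanish by the first equation in \eqref{eq:toda}, and that of the upper right entry by the second. So $d+\Omega$ is the trivial connection, written in a frame $e_1,e_2$ of $\trivial$.

In this frame let $L=e_1\H$, $S=\diag(i,i)$ and
\[
\omega=2i\begin{pmatrix}a\,dz\,j&\tau a^2dz\\0&0\end{pmatrix},\qquad\text{so that}\qquad\sigma=2i\begin{pmatrix}0&\tau a^2dz\\0&-\bar a\,d\bar z\,j\end{pmatrix}.
\]
The equation $d\omega+\Omega\wedge\omega+\omega\wedge\Omega=0$ reduces to the identities $a_{\bar z}+w_{\bar z}a=0$ and $-a\bar a^2+a\bar a(\bar a-a)+a^2\bar a=0$. As $\delta=a^{-2}dz$, the conditions \eqref{eq:cw} hold and we obtain a constrained Willmore surface $f_\tau$. It is S--Willmore for $\tau=0$, and its multiplier has no zeros for $\tau\ne0$. The indefinite Hermitian form $\left(\begin{smallmatrix}0&j\\-j&0\end{smallmatrix}\right)$ is parallel and $L$ is null for it, so $f_\tau$ lies in a round $3$--sphere.

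Suppose that $f_\tau$ is not rigid. After clearing denominators, and removing the trace, we have a non--zero parallel section or trace--free endomorphism $X$ which is polynomial in $\lambda$ on some open set. It extends to $M$ by parallel transport. Its Laurent coefficients in $\lambda$ are real analytic on $M$, so it remains a polynomial.

Let first $\tau=0$. Put $\lambda=\zeta^4$ and use the complex frame $e_1$, $e_2\zeta\inv$, $e_2j\zeta^{-2}$, $e_1j\zeta^{-3}$. Then
\[
d^S_\lambda=d+\Delta+\zeta C\,dz+\zeta\inv C'd\bar z,
\]
where $\Delta,C,C'$ do not depend on $\zeta$, and $C$ permutes the frame cyclically with coefficients $a^{-2},a,z,-a$. For $z\ne0$ the eigenvalues of $C$ are therefore the four fourth roots of $-z$. In this frame $X$ is a Laurent polynomial in $\zeta$. Let $X_0\not\equiv0$ be its top coefficient.

If $X$ is a section then $CX_0=0$, which is impossible. If $X$ is an endomorphism then $[C,X_0]=0$, so $X_0$ acts by a scalar on each eigenline of $C$. The characteristic polynomial of $X$ does not depend on $z$, and hence neither does that of $X_0$. So these four scalars are locally constant. Going once around $z=0$ permutes the eigenlines cyclically, so the scalars are equal. Since $X_0$ is trace--free, it vanishes, a contradiction. Thus $f_0$ is rigid.

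Finally, fix $n$. A solution $X$ of degree at most $n$ is determined by its value at $z=0$, which lies in a finite dimensional space. The condition on this value is that all Laurent coefficients of its parallel transport outside the range $0,\dots,n$ vanish. These are linear equations with coefficients analytic in $\tau$, and for $\tau=0$ they have only the trivial solution. So one of their maximal minors is non--zero at $\tau=0$, and hence outside a discrete set of values of $\tau$. Taking the union over $n$, we see that $f_\tau$ is rigid for all but countably many $\tau$.
\end{proof}

\section{Willmore surfaces and CMC surfaces}\label{sec:special}

\subsection{Willmore surfaces with a dual}

By Theorem \ref{thm:sharp}, the only rigid surfaces for which forward steps alone can give a dressing are the S--Willmore surfaces. We now show that for this class the backward steps can indeed be avoided. The bundle $K$ is here the dual Willmore surface. The following theorem thus applies to every Willmore surface in $S^3$ which is neither round nor M\"obius equivalent to a minimal surface in $\R^3$, see \cite{bryant, coimbra}.

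\begin{theorem}\label{thm:forward}
Let $f$ be S--Willmore. Assume that $\omega$ and $\sigma$ vanish on no open set and that $K$ is constant on no open set. Then every immersed simple factor dressing with $\mu\notin S^1$ is, near every point of a dense open set, reached from $f$ by four forward steps with parameters $\lambda=\mu,\mu,-1,-1$.
\end{theorem}

\begin{proof}
We have $\ker\omega=K$ on a dense set, so no non--zero parallel section is constant on an open set.

The assumptions pass to any forward transform $\hat f$, by Proposition \ref{prop:darboux}(1). Indeed, $\hat\sigma$ has no zeros. If $\hat K=\tilde\varphi\H$ were constant on an open set, then $\sigma=d\tilde\varphi\,\theta$ would give $K=\hat K$ there. If $\hat\omega$ vanished on an open set, then $\kappa$ and $K=\ker\kappa$ would be constant there. So forward steps by arbitrary non--zero parallel sections can be iterated locally on a dense open set.

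Let $\varphi_1,\varphi_2$ be a parallel basis of $W$. We make the first step with $\varphi_1$. Its gauge $r_1$ has $\ker r_1(b)=\varphi_1\C$, and we make the second step with $r_1(b)\varphi_2$. Then we take a quaternionic basis $\psi_1,\psi_2$ of parallel sections at $x=0$. We make the third step with $\psi_1$, with gauge $r_3$, and the fourth with $r_3(0)\psi_2$.

The gauge $r$ of this chain has $r(b)W=0$ and $r(0)=0$, and its only poles are at $\pm i$. By Proposition \ref{prop:swillmore}, $(1+x^{-2})r$ is a dressing matrix. Hence $(x^2+1)r$ is a monic quadratic polynomial, and the two conditions force it to be $x(x-B)$. So the last surface has the bundle $(i-B)E=\check E$, and it is the simple factor dressing.
\end{proof}

\subsection{CMC surfaces}

The reason why two steps suffice in \cite{links} is that the first half of \eqref{eq:chain} can be a M\"obius transformation.

\begin{theorem}\label{thm:cmc}
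Let $\sigma\not\equiv0$. Suppose that there are a constant vector $e$ and a constant row $\theta_0$ with $\omega e=0$ and $\theta_0\sigma=0$. Let $b$ and $t\in\R$ be such that $\theta_0(Se+eb)$ and $h=\theta_0(S+t)e$ are non--zero. Then $C=1+e(b-t)h\inv\theta_0$ is a M\"obius transformation, and every immersed simple factor dressing with $e\in W$ satisfies
\[
Cf\xleftarrow{\,t\,}(Se+eb)\H\xrightarrow{\,b\,}r^S_{W,\mu}(f)
\]
wherever $\sigma\ne0$ and $e\notin L$.
\end{theorem}

\begin{proof}
The section $e$ is parallel for every parameter. By \eqref{eq:tilde}, $\theta_0\tilde\psi$ is constant for every parallel section $\psi$. In particular $h$ is constant, and there is a $d_t$--parallel $\psi\ne0$ with $\theta_0\tilde\psi=0$. Since $h\ne0$, the matrix $(\psi,e)$ is invertible.

We now regard $e$ as $d_b$--parallel, so that $\tilde e=Se+eb\notin\ker\theta_0=K$. Then $(\tilde\psi,\tilde e)$ is invertible and equals $C(S+t)(\psi,e)$. Hence $C$ is invertible and $f[\psi,e]=Cf$. Both arrows now follow from Theorem \ref{thm:bianchi}.
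\end{proof}

For a suitable multiplier, CMC surfaces in $\R^3$ and in $S^3$ have constant $\ker\omega$ and $\im\sigma$ \cite[Section 6]{bohle}. Consider $f\colon M\to\R^3$ with $H=1$, Gauss map $N$ and parallel surface $g=f+N$. By \cite[Section 5.1]{links},
\[
S=\begin{pmatrix}g&-gf-fN\\1&-g\end{pmatrix},\qquad\omega=\begin{pmatrix}0&f\,dg\\0&dg\end{pmatrix}.
\]
We can take $e=\binom n0$ with $n\in\H\setminus\{0\}$, $\theta_0=(0,1)$ and $t=0$. Then $h=n$, the map $C$ is the translation by $nbn\inv$, and the middle surface is $g+nbn\inv$. This is the description of the simple factor dressing in \cite{links}.

\section{Conclusion}

The $\mu$--Darboux transformation is given by a rational gauge of the associated family, with a singularity at $\lambda=0,\infty$ which an opposite step cancels. In this sense it is the elementary transformation from which all rational dressings are built. We collect our results.

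\begin{theorem}
Let $f\colon M\to S^4$ be a constrained Willmore immersion of a simply connected Riemann surface, other than a round sphere with zero multiplier.
\begin{enumerate}
\item The dressings of $f$ are exactly the constrained Willmore surfaces which are joined to $f$, away from a discrete set, by a chain of $\mu$--Darboux transforms with equally many forward and backward steps.
\item For every $\mu$ and $W$ such that $r^S_{W,\mu}(f)$ is immersed, there is such a chain with four steps, two with parameter $-1$ and two with parameter $\mu$.
\item Let $f$ be rigid. Then four steps are necessary in {\rm(2)} whenever $\mu\notin S^1$. Locally on a dense open set, the shortest balanced chain to a dressing of degree $n$ has $2n$ steps. An unbalanced chain ends in a dressing if and only if $f$ is S--Willmore and the index is divisible by $4$.
\item There are rigid surfaces in $S^3$ which are S--Willmore, and rigid surfaces in $S^3$ which are not.
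\end{enumerate}
\end{theorem}

\begin{proof}
These are Theorem \ref{thm:equivalence}, Theorem \ref{thm:four} with $t=0$, Theorem \ref{thm:sharp} and Theorem \ref{thm:existence}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{thesis} C.~Bohle, \emph{M\"obius invariant flows of tori in $S^4$}, Ph.D. thesis, TU Berlin, 2003.

\bibitem{bohle} C.~Bohle, \emph{Constrained Willmore tori in the 4--sphere}, J. Differential Geom. \textbf{86} (2010), 71--131.

\bibitem{blpp} C.~Bohle, K.~Leschke, F.~Pedit, and U.~Pinkall, \emph{Conformal maps from a 2--torus to the 4--sphere}, J. Reine Angew. Math. \textbf{671} (2012), 1--30.

\bibitem{bpp} C.~Bohle, G.~P. Peters, and U.~Pinkall, \emph{Constrained Willmore surfaces}, Calc. Var. Partial Differential Equations \textbf{32} (2008), 263--277.

\bibitem{bryant} R.~L. Bryant, \emph{A duality theorem for Willmore surfaces}, J. Differential Geom. \textbf{20} (1984), 23--53.

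\bibitem{bdlq} F.~E. Burstall, J.~F. Dorfmeister, K.~Leschke, and A.~C. Quintino, \emph{Darboux transforms and simple factor dressing of constant mean curvature surfaces}, Manuscripta Math. \textbf{140} (2013), 213--236.

\bibitem{coimbra} F.~E. Burstall, D.~Ferus, K.~Leschke, F.~Pedit, and U.~Pinkall, \emph{Conformal geometry of surfaces in $S^4$ and quaternions}, Lecture Notes in Math., vol. 1772, Springer, 2002.

\bibitem{schwarzian} F.~E. Burstall, F.~Pedit, and U.~Pinkall, \emph{Schwarzian derivatives and flows of surfaces}, Contemp. Math. \textbf{308} (2002), 39--61.

\bibitem{bq} F.~E. Burstall and A.~C. Quintino, \emph{Dressing transformations of constrained Willmore surfaces}, Comm. Anal. Geom. \textbf{22} (2014), 469--518.

\bibitem{cieslinski} J.~L. Cie\'sli\'nski, \emph{Algebraic construction of the Darboux matrix revisited}, arXiv:0904.3987.

\bibitem{ejiri} N.~Ejiri, \emph{Willmore surfaces with a duality in $S^N(1)$}, Proc. London Math. Soc. \textbf{57} (1988), 383--416.

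\bibitem{goertsches} O.~Goertsches, \emph{Generating rational loop groups with noncompact reality conditions}, arXiv:0910.1687.

\bibitem{harmonic} K.~Leschke, \emph{Harmonic map methods for Willmore surfaces}, arXiv:1003.3371.

\bibitem{links} K.~Leschke, \emph{Links between the integrable systems of CMC surfaces, isothermic surfaces and constrained Willmore surfaces}, arXiv:2504.09774.

\bibitem{lm} K.~Leschke and K.~Moriya, \emph{Simple factor dressing and the L\'opez--Ros deformation of minimal surfaces in Euclidean 3--space}, arXiv:1409.5286.

\bibitem{sequences} K.~Leschke and F.~Pedit, \emph{Sequences of Willmore surfaces}, Math. Z. \textbf{259} (2008), 113--122.

\bibitem{tu} C.-L. Terng and K.~Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

\bibitem{uhlenbeck} K.~Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. \textbf{30} (1989), 1--50.

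\end{thebibliography}

\end{document}
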